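\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}
\newcommand{\heading}[1]{\smallskip\par\noindent{\bfseries #1}}
\newcommand{\pt}[2]{\langle #1,#2\rangle}
\newcommand{\calR}{{\cal R}}
\newcommand{\chis}{\chi_{\mathrm s}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\subcol}{\textsc{Subcoloring}}

\title{On the Complexity of Subcoloring Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In 2002, Broersma, Fomin, Ne\v{s}et\v{r}il and Woeginger studied \emph{subcolorings} of interval
graphs, in which every color induces a disjoint union of cliques. They showed that $\log_2(n+1)$
colors always suffice and that $k$ colors can be tested in time $n^{O(k)}$. The minimum number of
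colors can therefore be found in time $n^{O(\log n)}$, and it has remained open whether polynomial
time is enough.

\hskip 2em We prove that the running time $n^{O(\log n)}$ is optimal, up to the constant in the
exponent, unless the Exponential Time Hypothesis fails. Under this hypothesis, the problem is
neither polynomial-time solvable nor {\sf NP}-hard. We also show that it is {\sf W[1]}-hard when
parameterized by the number of colors together with the \emph{nesting} of the graph, and that the
exponent has to be linear in these parameters.
\end{abstract}

\section{Introduction}

An \emph{interval representation} $\calR$ is a finite family of closed intervals of the real line.
It defines an \emph{interval graph} whose vertices are the intervals, two of them being adjacent
when they intersect. The number of vertices is denoted by $n$.

\heading{The Studied Problem.}
A \emph{subcoloring} of a graph $G$ colors its vertices so that each color class induces a disjoint
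union of cliques. The least possible number of colors is the \emph{subchromatic number} $\chis(G)$;
see Albertson et al.~\cite{ajhl}.

\begin{center}
\fbox{\begin{tabular}{rp{7cm}}
{\bfseries Problem:}&\subcol\\
{\bfseries Input:}&A graph $G$ and an integer $k$.\\
{\bfseries Question:}&Is $\chis(G)\le k$?
\end{tabular}}
\end{center}

\heading{Nesting.}
The \emph{nesting} $\nu(\calR)$ is the largest number of intervals in a chain
$u_1\subsetneq u_2\subsetneq\cdots$ of $\calR$, and $\nu(G)$ is its minimum over all representations
of $G$. Representations of nesting one are called \emph{proper}. Klav\'{\i}k, Otachi and
\v{S}ejnoha~\cite{kos} compute $\nu(G)$ in linear time. Equivalently, they find a representation
which splits into as few proper ones as possible. Together with~\cite{fo}, this makes first-order
model checking on interval graphs fixed-parameter tractable in the nesting and the formula length.

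\heading{Previous Results and Motivation.}
On general graphs, \subcol\ is {\sf NP}-complete for every fixed $k\ge2$; see~\cite{fjls}. For
interval graphs, Broersma et al.~\cite{bfnw} proved the following two results:
\begin{enumerate}
\item[(B1)] Every interval graph satisfies $\chis(G)\le\lfloor\log_2(n+1)\rfloor$, and this is tight.
\item[(B2)] On interval graphs, \subcol\ can be solved in time $O(k\cdot n^{2k+1})$.
\end{enumerate}
Gandhi et al.~\cite{ggpr} observed that these give an $n^{O(\log n)}$-time algorithm, so the problem
is unlikely to be {\sf NP}-hard. They also gave a polynomial-time 3-approximation. Jiang et
al.~\cite{jjj} extended the bound (B1) and the approximation to color classes with bounded induced
stars. None of these papers decides whether $\chis(G)$ can be computed in polynomial time, and we
are not aware of any earlier hardness result for this problem.

\heading{Our Results.}
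The Exponential Time Hypothesis (ETH) states that there is an $\varepsilon>0$ such that 3-SAT with
$N$ variables cannot be solved in time $O(2^{\varepsilon N})$. We show that, under ETH, the
quasi-polynomial algorithm is the final answer.

\begin{theorem}\label{thm:main}
Unless ETH fails, \subcol\ on interval graphs cannot be solved in time $n^{o(\log n)}$, even when a
representation is given. So under ETH, this problem is neither polynomial-time solvable nor
{\sf NP}-hard.
\end{theorem}

The exponent in (B2) is optimal up to a constant factor as well, and limiting the nesting does not
help.

\begin{theorem}\label{thm:param}
On interval graphs, \subcol\ is {\sf W[1]}-hard when parameterized by $\kappa=k+\nu(G)$. Unless ETH
fails, it cannot be solved in time $F(\kappa)\cdot n^{o(\kappa)}$ for any computable function $F$.
On the other hand, $\chis(G)$ can be computed in time $n^{O(\nu(G))}$.
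\end{theorem}

Our reduction has parallels with two ideas of~\cite{kos}. The first one is behind the computation of nesting.
When an interval covers many disjoint parts of the graph, only boundedly many of them can be spared,
and each of the others pays one extra level. The second one is behind the hardness of extending
partial representations with two lengths, where pre-drawn intervals ration the space available along
the line.

Nothing is pre-drawn in our problem. Instead, small,
deeply nested structures let us prescribe, separately at each point, how many colors may pass over
it. They have size exponential in $k$, which is why the lower bound is quasi-polynomial. With these
capacities, we force $O(r)$ colors to carry $r$ large numbers along the line, and we test clauses on
them.

\section{Preliminaries and Basic Properties of Subcolorings}

In this section, we restate the problem without colors and relate it to nesting.

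\heading{Clusterings.}
A \emph{clustering} of $\calR$ is a partition of $\calR$ into sets of pairwise intersecting
intervals, called \emph{clusters}. The \emph{span} of a cluster is the union of its members, which
is again an interval. The \emph{load} of a point is the number of clusters whose spans contain it.

\begin{lemma}\label{lem:load}
Let $\calR$ represent $G$. Then $\chis(G)\le k$ if and only if $\calR$ has a clustering in which
every point has load at most $k$.
\end{lemma}

\begin{proof}
Given a subcoloring, take the connected components of the color classes as clusters. Clusters of the
same color have disjoint spans, so all loads are at most $k$. Conversely, suppose that no point lies
in more than $k$ spans. Coloring the spans greedily by their left endpoints uses at most $k$ colors
and gives distinct colors to intersecting spans. We give each interval the color of the span of its
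cluster.
\end{proof}

\heading{Proper Layers.}
The next bound combines the decomposition into proper representations from~\cite{fo,kos} with the
known fact that two colors suffice for proper interval graphs~\cite{ajhl}.

\begin{lemma}\label{lem:layers}
Every interval graph $G$ satisfies $\chis(G)\le2\nu(G)$.
\end{lemma}

\begin{proof}
In a representation of minimum nesting, group the intervals by the length of a longest chain which
they contain. This gives $\nu(G)$ proper layers. In one layer, let $u_i$ be the remaining interval
which ends first, and let $t_i$ be its right endpoint. Remove all remaining intervals containing
$t_i$ as the $i$-th cluster, and repeat. Members of the $i$-th cluster start before $u_{i+1}$ does,
so by properness they end before $t_{i+1}$. Members of the $(i+2)$-nd and later clusters start after
$t_{i+1}$. So each layer contributes at most two to every load.
\end{proof}

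\section{Prescribing Capacities by Nested Intervals}

In this section, we show that one can impose a separate bound on the load of each integer point.

\heading{Towers.}
The \emph{tower} $T_0$ is empty. The tower $T_h$ consists of one interval strictly containing two
disjoint copies of $T_{h-1}$. It has $2^h-1$ intervals and nesting $h$. Towers are the extremal
examples for (B1), and the following lemma is from~\cite{bfnw}.

\begin{lemma}\label{lem:tower}
Every clustering of $T_h$ has a point of load at least $h$. In the clustering into singletons, all
loads are at most $h$.
\end{lemma}

\begin{proof}
The second claim is clear. For the first one, the cluster of the outermost interval has members in
at most one of the two copies of $T_{h-1}$, while its span covers both. We apply induction to the
other copy.
\end{proof}

\heading{Capacities.}
Let $\calR$ have integer endpoints in $[0,L]$, and let $\capa:\{0,\dots,L\}\to\{0,\dots,k\}$. A
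clustering of $\calR$ is \emph{feasible} if every integer $t\in[0,L]$ has load at most $\capa(t)$.

\begin{lemma}\label{lem:cap}
In time polynomial in $|\calR|$, $L$ and $2^k$, we can construct a representation $\calR^*$ of a
graph $G$ such that $\chis(G)\le k$ if and only if $\calR$ has a feasible clustering. Moreover,
$\nu(\calR^*)\le\nu(\calR)+k$.
\end{lemma}

\begin{proof}
We extend every interval of $\calR$ by $\frac13$ on both sides. This changes no intersections, no
inclusions, and no load of an integer point. For every integer $t\in[0,L]$, we add $k+1$ disjoint
copies of the tower $T_{k-\capa(t)}$ inside $J_t=[t-\frac13,t+\frac13]$. The bounds on the running
time and the nesting are immediate.

Given a feasible clustering of $\calR$, we add all intervals of the towers as singletons. A point of
$J_t$ then has load at most $\capa(t)+(k-\capa(t))=k$. A span containing a point between $J_t$ and
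$J_{t+1}$ also contains $t$, so such a point has load at most $\capa(t)$. By Lemma~\ref{lem:load},
$\chis(G)\le k$.

Conversely, consider a clustering of $\calR^*$ with all loads at most $k$, and restrict it to
$\calR$. Suppose that $q$ restricted clusters have spans containing $t$. Then $q\le k$, and these
spans contain the whole $J_t$. Each of the $q$ clusters has members in at most one of the $k+1$
disjoint towers in $J_t$. So some tower has no member in any of them. By Lemma~\ref{lem:tower}, some
point of $J_t$ lies in the spans of $k-\capa(t)$ further clusters. Hence $q+k-\capa(t)\le k$, and
the restriction is feasible.
\end{proof}

\section{Windows and Links}

In this section, we use capacities to build a rigid frame. Every interval added to the frame will
have at most two clusters to choose from.

\heading{Frames.}
Fix an integer $d\ge1$. For $j\ge1$ and $0\le x\le d+1$, let
$$\pt jx=(j-1)(d+2)+x.$$
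The points $\pt j0,\dots,\pt j{d+1}$ form the \emph{window} $j$, and $x$ is the \emph{position} of
$\pt jx$. A \emph{frame} has windows $1,\dots,N$, and we put $L=\pt{N+1}0$. Each window $j$ has a
\emph{target} $e(j)$ with $j<e(j)\le N+1$, and it contributes two intervals:
$$
\text{the \emph{anchor} }\ \sigma_j=\bigl[\pt j0,\pt j{d+1}\bigr]
\qquad\text{and}\qquad
\text{the \emph{body} }\ \beta_j=\bigl[\pt j0,\pt{e(j)}0\bigr].
$$
Each window $j$ also has a \emph{slack} $s_j\ge0$. With $b(t)$ denoting the number of bodies
containing $t$, we set
$$
\capa(t)=\begin{cases}
b(t)&\text{if $t=\pt j0$ for some $j\le N+1$,}\\
b(t)+s_j&\text{if $t=\pt jx$ with $x\ge1$.}
\end{cases}
$$
A \emph{link} is an interval $[\pt jx,\pt{j'}{x'}]$ with $j<j'\le N$ and $x\ge1$. It \emph{leaves}
the window $j$ and \emph{enters} the window $j'$. Let $\calR$ consist of the anchors and bodies of a
frame and of some links.

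\begin{lemma}\label{lem:rigid}
Every feasible clustering of $\calR$ consists of $N$ distinct clusters $C_1,\dots,C_N$ with
$\sigma_j,\beta_j\in C_j$. Every link leaving the window $j$ belongs to $C_j$ or to $C_{j+1}$.
\end{lemma}

\begin{proof}
Let $C_j$ be the cluster containing $\sigma_j$. These clusters are distinct since the anchors are
pairwise disjoint. Assume by induction that $\beta_i\in C_i$ for all $i<j$. The point $\pt j0$ lies
in the span of $C_j$, and in the span of every $C_i$ with $i<j$ and $\pt j0\in\beta_i$. These are
$b(\pt j0)$ clusters, so they exhaust its capacity. Therefore, every interval containing $\pt j0$
belongs to some $C_i$ with $i\le j$. The body $\beta_j$ contains $\pt j0$ and misses $\sigma_i$ for
all $i<j$, so $\beta_j\in C_j$.

A link leaving the window $j$ contains $\pt{j+1}0$, so it belongs to some $C_i$ with $i\le j+1$. It
misses $\sigma_i$ for all $i<j$, so $i\in\{j,j+1\}$.
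\end{proof}

We say that a link leaving the window $j$ \emph{stays} if it is in $C_j$, and that it \emph{moves}
if it is in $C_{j+1}$. We call $e(j)$ the target of $C_j$. A cluster $C_i$ is a \emph{guest} at a
point if its span contains this point but $\beta_i$ does not. A clustering of the form described in
Lemma~\ref{lem:rigid} is feasible if and only if there are no guests at the points $\pt j0$, and at
most $s_j$ guests at each other point of the window $j$.

\begin{lemma}\label{lem:rules}
The following holds in every feasible clustering.
\begin{enumerate}
\item[(a)] Let $u$ and $u'$ be disjoint links leaving the windows $j-1$ and $j$, respectively. If
$u'$ stays, then $u$ stays.
\item[(b)] Let $s_j=1$ and $x\ge1$. If the span of a cluster with the target $j$ contains $\pt jx$,
then every link starting at $\pt jx$ stays.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise, the cluster $C_j$ contains two disjoint intervals. (b) The given cluster is $C_i$ for
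some $i<j$, and it is a guest at $\pt jx$. If the link moves, then $C_{j+1}$ is a second guest
there.
\end{proof}

\section{Hardness of Subcoloring Interval Graphs}

In this section, we encode formulas by frames and links, and we prove both theorems.

\heading{Threshold Formulas.}
A \emph{threshold formula} has $r$ variables ranging over $\{0,\dots,d\}$, and it is a conjunction
of $m\ge1$ clauses. A clause is a disjunction of one to four literals of the forms $X\ge a$ and
$X<a$, where $1\le a\le d$. Within a clause, each variable occurs at most once in each form, and the
literals of the first form are listed first.

For distinct variables $X$ and $Y$, the combination of values $X=a$ and $Y=a'$ is \emph{forbidden}
by the clause
\begin{equation}\label{eq:forbid}
(X\ge a+1)\vee(Y\ge a'+1)\vee(X<a)\vee(Y<a').
\end{equation}
Here we omit the literals with the threshold $0$ or $d+1$, which are always false.

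\heading{Intuition.}
A number $v$ is stored in $d$ parallel links, of which the first $v$ stay and the others move. The
cluster of the staying links then reaches the position $v$ of a distant window. There, by
Lemma~\ref{lem:rules}(b), it forces the first $v$ of the next $d$ links to stay. So numbers travel
to the right and cannot decrease. Lemma~\ref{lem:rules}(a) passes information to the left, which
lets us compare a number with a threshold without losing it. Each failed comparison sends a guest to
a window reserved for the clause, and this window cannot accommodate all of them.

The numbers may increase on the way. We therefore repeat all tests so many times that nothing
increases during one of the repetitions. This trick is taken from Lokshtanov, Marx and
Saurabh~\cite{lms}.

\subsection{Gadgets for Literals}

Let $\Phi$ be a threshold formula. From left to right, the frame consists of $rd+1$ \emph{rounds},
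followed by one \emph{terminal window} for each variable. A round has one \emph{block} for each
clause. The block of a clause with $\ell$ literals consists of $\ell$ \emph{gadgets}, one for each
literal in the listed order, followed by one \emph{check window}. A gadget occupies four consecutive
windows.

The check window has slack $\ell-1$, and all other windows have slack $1$. Every check window and
every terminal window $j$ has the target $j+1$, and no link leaves it.

Consider a gadget occupying the windows $p,\dots,p+3$, for a literal on the variable $X$. Its
\emph{entry} is the window $p$ if the literal is $X\ge a$, and the window $p+2$ if it is $X<a$. Let
$c$ be the check window of its block. Let $w$ be the entry of the next gadget on $X$, or the
terminal window of $X$ if there is no such gadget. We have $c,w>p+3$. For a literal $X<a$, the next
gadget on $X$ is not in the same block, so $w>c$. The targets and the links of the gadget are as
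follows, where $i$ ranges over $1,\dots,d$.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{l|l|l}
&the literal $X\ge a$&the literal $X<a$\\\hline
$e(p),\dots,e(p+3)$&$p+1,\ \ w,\ \ \max\{w,c\}+1,\ \ c$&$p+1,\ \ c,\ \ w,\ \ w+1$\\\hline
links&$z_i=[\pt pi,\pt{p+1}i]$&$z=[\pt p1,\pt{p+1}1]$\\
&$y_i=[\pt{p+1}i,\pt wi]$&$y_i=[\pt{p+2}i,\pt wi]$\\
&$f=[\pt{p+1}{a+1},\pt{p+2}1]$&$f=[\pt{p+1}2,\pt{p+2}{a-1}]$\\
&$g=[\pt{p+2}2,\pt c1]$&$g=[\pt{p+1}1,\pt c1]$
\end{tabular}
\end{center}

Let $\calR_\Phi$ consist of all anchors, bodies and links. In a clustering of the form described in
Lemma~\ref{lem:rigid}, a gadget \emph{objects} if its link $g$ is in a cluster with the target $c$.
For $X\ge a$ this means that $g$ moves, and for $X<a$ it means that $g$ stays.

\subsection{Correctness of the Reduction}

\begin{lemma}\label{lem:sound}
If $\calR_\Phi$ has a feasible clustering, then $\Phi$ is satisfiable.
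\end{lemma}

\begin{proof}
We define the \emph{value} of a gadget as the largest $i$ such that $y_i$ stays, or $0$ if there is
none.

\emph{The values of the gadgets on one variable do not decrease.}
Suppose that a gadget has a value $v\ge1$. Its link $y_v$ is in a cluster with the target $w$, and
it contains $\pt wv$. Consider the next gadget on the same variable, whose entry is $w$, and apply
Lemma~\ref{lem:rules}(b) at $\pt wv$. If its literal has the form $X<a$, we get that its link $y_v$
stays. If the literal has the form $X\ge a$, we get that its link $z_v$ stays. Then $z_v$ is in
$C_p$, whose target is $p+1$, and it contains $\pt{p+1}v$. Another application of
Lemma~\ref{lem:rules}(b) shows that $y_v$ stays. In both cases, the next value is at least $v$.

\emph{If a gadget does not object, then its value satisfies its literal.}
Let the literal be $X\ge a$, so $g$ stays. The link $f$ is disjoint from $g$, and $z_a$ is disjoint
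from $f$. By Lemma~\ref{lem:rules}(a), first $f$ and then $z_a$ stay. By Lemma~\ref{lem:rules}(b) at
$\pt{p+1}a$, the link $y_a$ stays, so the value is at least $a$.

Now let the literal be $X<a$, and suppose that the value $v$ is at least $a$. The link $f$ is
disjoint from $y_v$, and $z$ is disjoint from $f$. By Lemma~\ref{lem:rules}(a), first $f$ and then
$z$ stay. By Lemma~\ref{lem:rules}(b) at $\pt{p+1}1$, the link $g$ stays, so the gadget objects.

\emph{Some round gives a satisfying assignment.}
The values on each variable increase at most $d$ times. Hence in one of the $rd+1$ rounds, any two
gadgets on the same variable have the same value. We assign these values to the variables, choosing
arbitrarily for variables which do not occur. Consider a block of this round with $\ell$ gadgets.
Each objecting gadget contributes its own guest at $\pt c1$, and the slack there is $\ell-1$. So
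some gadget does not object, and its literal satisfies the clause.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\Phi$ is satisfiable, then $\calR_\Phi$ has a feasible clustering.
\end{lemma}

\begin{proof}
We fix a satisfying assignment and put $\sigma_j,\beta_j$ into $C_j$. Consider a gadget with the
threshold $a$ whose variable has the value $v$. The links $y_i$ and $z_i$ stay if $i\le v$, and move
otherwise. The links $f$, $g$ and $z$ stay if $v\ge a$, and move otherwise. Notice that the gadget
objects if and only if its literal is false.

\emph{Each $C_j$ is a cluster.}
The anchor, the body, and all links of $C_j$ which leave the window $j-1$ contain $\pt j0$. The
anchor, the body, and all links of $C_j$ which leave the window $j$ contain $\pt j{d+1}$. A link
leaving $j-1$ and entering a window after $j$ contains both points. So we only have to compare a
moving link from $j-1$ to $j$ with a staying link which leaves $j$. This concerns only $j=p+1$ and
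$j=p+2$.
\begin{itemize}
\item For $X\ge a$ and $j=p+1$, the moving links $z_i$ end at positions at least $v+1$. The staying
links $y_i$ start at positions at most $v$. If $f$ stays, it starts at the position $a+1\le v+1$.
\item For $X\ge a$ and $j=p+2$, the links $f$ and $g$ both stay or both move.
\item For $X<a$ and $j=p+1$, the links $z$, $f$ and $g$ all stay or all move.
\item For $X<a$ and $j=p+2$, the link $f$ moves only when $v\le a-1$. It ends at the position $a-1$,
and the staying links $y_i$ start at positions at most $v$.
\end{itemize}

\emph{The capacities are respected.}
By the table, no link of $C_j$ enters a window after $e(j)$. The links which enter exactly the
target of their cluster are the staying links $z$, $z_i$ and $y_i$, and the links $g$ of objecting
gadgets. Also, the span of $C_j$ starts at $\pt j0$ or at a nonzero position of the window $j-1$.

So there are no guests at the points $\pt j0$. A guest in the window $j$ is either $C_{j+1}$,
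because of a moving link which leaves $j$, or a cluster with the target $j$, because of one of the
links just listed.

No link leaves a check window, so its guests correspond to the objecting gadgets of its block. There
are at most $\ell-1$ of them since the clause is satisfied. Every other window has at most one guest
of each of the two kinds. Both kinds can occur only in the following windows, and there they do not
meet.
\begin{itemize}
\item In an entry, the staying links $y_i$ of the previous gadget on the same variable end at
positions at most $v$. The moving links which leave the entry start at positions at least $v+1$.
\item In the window $p+1$ for $X\ge a$, the staying links $z_i$ end at positions at most $v$. The
moving links $y_i$ start at positions at least $v+1$, and so does $f$ if it moves.
\item In the window $p+1$ for $X<a$, a guest of the first kind requires $v<a$, while a guest of the
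second kind requires $v\ge a$.
\end{itemize}
So the clustering is feasible.
\end{proof}

\subsection{Number of Colors and Nesting}

\begin{lemma}\label{lem:width}
All capacities are at most $12r+5$, and $\nu(\calR_\Phi)\le24r+3$.
\end{lemma}

\begin{proof}
We call a gadget \emph{active} in the windows $p,\dots,\max\{w,c\}+1$. All its intervals lie within
this range. Consider three consecutive gadgets $A_1,A_2,A_3$ on one variable, and let $w$ and $c$
belong to $A_1$. The window $w+1$ is a window of $A_2$. A block has at most two gadgets on one
variable, so $A_3$ starts after $c$. Hence $A_1$ is not active after the first window of $A_3$. It
follows that at most three gadgets on each variable, and at most $3r$ in total, are active in any
window.

An integer point thus lies in at most $12r$ bodies of gadgets, and in at most two bodies of check or
terminal windows. All slacks are at most three, which bounds the capacities.

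The intervals of a chain have an integer point in common. So the chain contains at most one anchor
and at most $12r+2$ bodies. Within one gadget, the links $y_i$ have equal lengths, and so do the
links $z_i$. Therefore, the chain contains at most four links of each of the at most $3r$ active
gadgets.
\end{proof}

\begin{corollary}\label{cor:reduction}
Given a threshold formula $\Phi$, we can construct in time $2^{O(r)}(dm)^{O(1)}$ an interval graph
$G$ together with a representation such that $\nu(G)\le36r+8$, and $\chis(G)\le12r+5$ if and only if
$\Phi$ is satisfiable.
\end{corollary}

\begin{proof}
The frame has $O(rdm)$ windows, so both $L$ and $|\calR_\Phi|$ are $O(rd^2m)$. By
Lemma~\ref{lem:width}, we can apply Lemma~\ref{lem:cap} with $k=12r+5$, which also gives the bound
on the nesting. The equivalence follows from Lemmas~\ref{lem:sound} and~\ref{lem:complete}.
\end{proof}

\subsection{Derivation of the Lower Bounds}

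We need two known results. Unless ETH fails, 3-colorability of graphs with $h$ vertices cannot be
decided in time $2^{o(h)}$~\cite{ipz}. Deciding whether a graph with $h$ vertices has a clique of
size $r$ is {\sf W[1]}-hard in the parameter $r$~\cite{df}, and unless ETH fails, it cannot be done
in time $F(r)\cdot h^{o(r)}$ for any computable $F$~\cite{chkx}. The grouping of vertices in the
next proof is the usual one from such lower bounds.

\begin{proof}[Theorem~\ref{thm:main}]
Let $H$ be a graph with $h\ge2$ vertices, and let $r=\lceil\sqrt h\,\rceil$. We add isolated
vertices and split the vertex set into $r$ groups of size $r$. For each group, we take one variable
whose $d+1=3^r$ values are the assignments of three colors to this group. For every two groups, we
use (\ref{eq:forbid}) to forbid each pair of assignments which is not a proper coloring of their
union. If nothing is forbidden, then $H$ is 3-colorable and we stop. Otherwise, we get a threshold
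formula with $2^{O(r)}$ clauses which is satisfiable if and only if $H$ is 3-colorable.

Corollary~\ref{cor:reduction} turns it, in time $2^{O(r)}$, into an equivalent instance of \subcol\
with $n=2^{O(r)}$ vertices. An algorithm with the running time $n^{o(\log n)}$ would therefore decide
3-colorability in time $2^{o(r^2)}=2^{o(h)}$, contradicting ETH.

If the problem were {\sf NP}-hard, then (B1) and (B2) would solve 3-SAT in quasi-polynomial time,
which contradicts ETH as well.
\end{proof}

\begin{proof}[Theorem~\ref{thm:param}]
Let $H$ be a graph with the vertices $0,\dots,d$, where $d\ge1$, and let $r\ge2$. We take $r$
variables. For every two of them, we use (\ref{eq:forbid}) to forbid each pair of equal or
non-adjacent vertices. The formula has at most $r^2(d+1)^2$ clauses, and it is satisfiable if and
only if $H$ has a clique of size $r$. Corollary~\ref{cor:reduction} produces, in time
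$2^{O(r)}(d+1)^{O(1)}$, an equivalent instance with $\kappa\le48r+13$. This is a parameterized
reduction with a linear change of the parameter, so both lower bounds carry over from the clique
problem.

For the upper bound, we run the algorithm (B2) for $k=1,2,\dots$ until it succeeds. By
Lemma~\ref{lem:layers}, this happens for some $k\le2\nu(G)$.
\end{proof}

\section{Conclusions}

We have shown that, under ETH, computing the subchromatic number of interval graphs takes time
$n^{\Theta(\log n)}$. The hard instances have nesting $O(k)$. So splitting a representation into the
fewest proper layers is easy~\cite{kos}, while splitting it into the fewest disjoint unions of
cliques is hard, even with this number of layers as the parameter.

Our reduction separates $k$ colors from $k+1$, which is far from the ratio three achieved
in~\cite{ggpr}.

\begin{problem}
Can $\chis(G)$ be approximated on interval graphs in polynomial time within an additive constant?
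\end{problem}

Gardi~\cite{gardi} studied partitions of interval graphs into induced proper interval subgraphs,
where each part may use its own representation. Capacities can be prescribed there by similar
towers. However, the proof of Lemma~\ref{lem:rigid} needs every component of a color class to be a
clique, so our reduction does not apply.

\begin{problem}
What is the complexity of partitioning an interval graph into the minimum number of induced proper
interval subgraphs?
\end{problem}

\end{document}
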